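\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bd}{\partial\Gamma}

\begin{document}

\title[On subgroups of abstract commensurators]{On subgroups of abstract commensurators of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a hyperbolic surface of finite type. We prove that every Baumslag--Solitar group embeds in a finitely generated simple subgroup of the abstract commensurator $\Comm(\Gamma)$. So does the fundamental group of any finite graph of finitely generated free groups with cyclic edge groups. When $\Gamma$ is free, the edge groups may be arbitrary finitely generated groups.

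We also give a torsion-free group that embeds in the abstract commensurator of a free group but not in that of a closed surface group, and we show that the former fails the Tits alternative.
\end{abstract}

\maketitle

\section{Introduction}

Two isomorphisms between finite-index subgroups of a group $\Gamma$ are called equivalent when they agree on some finite-index subgroup. The equivalence classes, or \emph{commensurators}, form a group $\Comm(\Gamma)$, the \emph{abstract commensurator} of $\Gamma$.

This paper concerns the subgroups of $\Comm(\Gamma)$ when $\Gamma$ is a \emph{surface group}, meaning the fundamental group of a finite-type surface of negative Euler characteristic. It has two aims. The first is a general method for making representations into $\Comm(\Gamma)$ faithful. The second is to place their images inside finitely generated simple groups.

\subsection{The main result}
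For nonzero integers $m,n$, write $\BS(m,n)=\langle a,b : ab^ma^{-1}=b^n\rangle$. Bou-Rabee and Studenmund \cite{BS} proved that $\Comm(\Gamma)$ contains $\BS(1,n)$ for $n>1$ and, with computer assistance, a quotient of $\BS(2,3)$ that is not residually finite. For free $\Gamma$, Bou-Rabee and Young \cite{BY} found such a quotient of each Baumslag--Solitar group that is not residually finite. They left open whether any of these groups itself embeds; see also \cite[Question 1]{BS}. All of them do.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a surface group. Let $G$ be the fundamental group of a finite graph of finitely generated free groups, and suppose that either
\begin{enumerate}
\item[(a)] every edge group is cyclic, or
\item[(b)] $\Gamma$ is free and every edge group is finitely generated.
\end{enumerate}
Then $G$ embeds in a finitely generated simple subgroup of $\Comm(\Gamma)$. In particular, this holds for $G=\BS(m,n)$ for all nonzero $m$ and $n$.
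\end{theorem}

Part (a) includes all generalized Baumslag--Solitar groups. Part (b) includes all ascending HNN extensions of finitely generated free groups, and all amalgams of two such free groups over a finitely generated subgroup. Theorem \ref{thm:main} is deduced in \S\ref{ssec:conclusion} from the next two theorems. No computer is used.

Passing to a finite-index subgroup does not change $\Comm(\Gamma)$. We therefore assume that $\Gamma$ is either free of finite rank at least $4$ (the \emph{free case}), or the group of a closed oriented hyperbolic surface $\Sigma=\HH/\Gamma$ of genus at least $4$ (the \emph{closed case}). For $H\le\Gamma$ of finite index, let $\Aut^+(H)$ consist of the automorphisms of determinant $1$ on the abelianization in the free case, and of the orientation-preserving automorphisms in the closed case. Let $\A\le\Comm(\Gamma)$ be generated by all the groups $\Aut^+(H)$. We identify $\Gamma$ with its group of inner automorphisms, so that $\Gamma\le\A$.

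\subsection{On HNN extensions}
Let $\alpha:C\to D$ be an isomorphism between finitely generated infinite-index subgroups of $\Gamma$. In the free case we call every such $\alpha$ \emph{admissible}. In the closed case we call $\alpha$ \emph{admissible} if some orientation-preserving homeomorphism $\tilde h$ of $\HH$ satisfies $\tilde hc\tilde h^{-1}=\alpha(c)$ for all $c\in C$.

\begin{theorem}\label{thm:hnn}
Let $V\le\Gamma$ be finitely generated and of infinite index. For $1\le i\le r$, let $\alpha_i:C_i\to D_i$ be an admissible isomorphism between subgroups of $V$. Then the inclusion $V\to\Gamma$ extends to an embedding in $\A$ of
\[
V^*=\langle V,t_1,\dots,t_r : t_ict_i^{-1}=\alpha_i(c)\text{ for }c\in C_i\rangle .
\]
\end{theorem}

The proof, in \S\ref{sec:hnn}, extends each $\alpha_i$ to a commensurator. It then composes this commensurator with high powers of twists that centralize $C_i$ and $D_i$. The relations survive, and the twists make ping-pong on $\bd$ possible.

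\subsection{On simple subgroups}
The following is proved in \S\ref{sec:simple}.

\begin{theorem}\label{thm:simple}
Every finitely generated subgroup of $\A$ lies in a finitely generated simple subgroup of $\Comm(\Gamma)$.
\end{theorem}

For a closed surface group $\Gamma$, we know of no earlier example of a finitely generated infinite simple subgroup of $\Comm(\Gamma)$.

\subsection{On two groups}
Let $F_2$ be free of rank two and let $\Gamma_2$ be the closed surface group of genus two. Freeness of $\Gamma$ cannot be dropped from Theorem \ref{thm:main}(b). The next result, proved in \S\ref{sec:two}, shows this and answers the first half of \cite[Question 2]{BS}.

\begin{proposition}\label{prop:two}
There is a finite graph of finitely generated free groups, with finitely generated edge groups, whose fundamental group has no faithful action on the circle. This torsion-free group embeds in $\Comm(F_2)$ but not in $\Comm(\Gamma_2)$.
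\end{proposition}

\subsection{On the Tits alternative}
In \S\ref{sec:tits} we answer \cite[Question 3]{BS} negatively for free groups. We do not settle it for closed surface groups.

\begin{theorem}\label{thm:tits}
The group $\Comm(F_2)$ has a finitely generated amenable subgroup that is not virtually solvable.
\end{theorem}

\subsection{Historical remarks}
The first finitely generated infinite simple subgroups of $\Comm(F_2)$ were the lattices of Burger--Mozes \cite{BM}. Caprace \cite{Cap} proved that $\Comm(F_2)$ has a smallest nontrivial normal subgroup, and that it is simple. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BELRVW} identified it, using M.~Hall's theorem, as the group generated by the automorphism groups of finite-index subgroups. Le Boudec \cite{LB} computed the quotient.

The paper \cite{BELRVW} also builds finitely generated simple subgroups of $\Comm(F_2)$ from the automorphism groups of finitely many finite-index subgroups. Theorem \ref{thm:simple} follows that plan, and its new content lies mainly in the closed case. The idea of controlling normal subgroups of a commensurator through an irreducible lattice comes from this line of work; see \cite{Cap}. The commutator argument ending Lemma \ref{lem:absorb} is of a kind familiar for mapping class groups \cite{LM}.

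Representing $\BS(m,n)$ by an inner automorphism and an isomorphism between two finite covers is the idea of \cite{BS}. Our ping-pong lemma is a form of the Klein--Maskit combination theorem \cite{Mas}. Min \cite{Min} twisted edge maps by high powers of pseudo-Anosov maps to obtain hyperbolic graphs of surface groups, with edge groups of finite index. The example behind Theorem \ref{thm:tits} is in the spirit of Salo's examples for cellular automata \cite{Salo}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:hnn}}\label{sec:hnn}

Roots in $\Gamma$ are unique. Hence an isomorphism $f:H\to H'$ between finite-index subgroups represents the trivial commensurator only if it is the identity \cite{BB}. So $\Gamma$ and each $\Aut(H)$ are subgroups of $\Comm(\Gamma)$, and the class $\phi$ of $f$ satisfies $\phi h\phi^{-1}=f(h)$ for $h\in H$. The action of $\Gamma$ on its boundary $\bd$, a Cantor set or a circle, extends to a faithful action of $\Comm(\Gamma)$ by homeomorphisms.

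For $C\le\Gamma$, the limit set $\Lambda_C$ is the closure of the set of fixed points of nontrivial elements of $C$. Put $\Omega_C=\bd\setminus\Lambda_C$. If a commensurator conjugates $C$ to $D\le\Gamma$, then it carries $\Omega_C$ onto $\Omega_D$. We use the following standard facts.

\begin{enumerate}
\item[(S1)] Nontrivial elements of $\Gamma$ have north--south dynamics on $\bd$. For nonempty open $O,O'\subset\bd$, some $\gamma\in\Gamma$ maps $\bd\setminus O$ into $O'$.
\item[(S2)] If $C$ has finite index then $\Omega_C=\emptyset$. If $C$ is finitely generated of infinite index, then $\Omega_C$ is open and dense, and $C$ acts on it freely, properly discontinuously and cocompactly. In the closed case there are then finitely many orbits of components of $\Omega_C$. If moreover $C\ne1$, each component is an interval whose stabilizer is generated by a nontrivial element fixing its endpoints.
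\item[(S3)] (Hall \cite{Hall}) In the free case, each finitely generated subgroup is a free factor of a finite-index subgroup.
\item[(S4)] (Scott \cite{Scott}) If $X\to\Sigma$ is a connected cover with $\pi_1X$ finitely generated and $K\subset X$ is compact, then the cover factors through a finite cover $S\to\Sigma$ in which $K$ embeds.
\end{enumerate}

Call a subset $U\subset\Omega_C$ \emph{full for $C$} if it is nonempty and, in the closed case, $CU$ meets every component of $\Omega_C$. Theorem \ref{thm:hnn} rests on three lemmas.

\begin{lemma}\label{lem:pingpong}
Let $V$ be a group of permutations of a set $X$, acting freely on an invariant subset $\Omega$. Let $\alpha_i:C_i\to D_i$ be isomorphisms between subgroups of $V$, and let $\psi_i$ be permutations of $X$ with $\psi_ic\psi_i^{-1}=\alpha_i(c)$ for $c\in C_i$. Let $U_i^\pm\subset\Omega$ be such that the sets $vU_i^\pm$, over all $v\in V$, all $i$ and both signs, are pairwise disjoint with union $Z\neq\Omega$. Put $Z_i^-=C_iU_i^-$ and $Z_i^+=D_iU_i^+$, and suppose that
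\[
\psi_i^{\epsilon}(\Omega\setminus Z_i^{-\epsilon})\subset Z_i^{\epsilon}\qquad(\epsilon=\pm1).
\]
Let the HNN extension $V^*$ act on $X$ by $t_i\mapsto\psi_i$. Then every element of $V^*\setminus V$ maps $\Omega\setminus Z$ into $Z$. In particular, the action is faithful.
\end{lemma}

\begin{proof}
Write the element as $v_kt_{i_k}^{\epsilon_k}\cdots v_1t_{i_1}^{\epsilon_1}v_0$ with $k\ge1$ minimal. There is then no subword $t_ivt_i^{-1}$ with $v\in C_i$, and no subword $t_i^{-1}vt_i$ with $v\in D_i$. By the disjointness hypothesis, this says that $v_lZ_{i_l}^{\epsilon_l}$ misses $Z_{i_{l+1}}^{-\epsilon_{l+1}}$ for $1\le l<k$. If $z\in\Omega\setminus Z$ then $v_0z\in\Omega\setminus Z$. By induction, the image of $z$ just after the $l$th stable letter lies in $Z_{i_l}^{\epsilon_l}$. So its final image lies in $Z$.
\end{proof}

\begin{lemma}\label{lem:extend}
For each admissible $\alpha:C\to D$ there is $\phi\in\A$ with $\phi c\phi^{-1}=\alpha(c)$ for all $c\in C$.
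\end{lemma}

\begin{lemma}\label{lem:compress}
Let $C\le\Gamma$ be finitely generated of infinite index, and let $U\subset\Omega_C$ be open and full for $C$. Then some $\theta\in\A$ centralizes $C$ and maps $\Omega_C\setminus CU$ into $CU$.
\end{lemma}

When $C=1$, Lemma \ref{lem:extend} is trivial and Lemma \ref{lem:compress} follows from (S1). In \S\S\ref{ssec:common}--\ref{ssec:closed} we prove both lemmas for $C\ne1$.

\subsection{A reduction of Lemma \ref{lem:compress}}\label{ssec:common}
Choose compact sets $P_1^\pm,\dots,P_k^\pm\subset U$ with nonempty interiors, so small that their $C$-translates are pairwise disjoint and do not cover $\Omega_C$. In the free case take $k=1$. In the closed case take them to be arcs, such that every component of $\Omega_C$ contains a translate of some $P_j^+$. This is possible by (S2) and fullness.

By (S1), choose $a_j\in\Gamma$ mapping $\bd\setminus P_j^-$ into $P_j^+$. The attracting fixed point of $a_j$ then lies in $P_j^+$. Let $P=\bigcup_j(P_j^+\cup P_j^-)$ and $W=\langle C,a_1,\dots,a_k\rangle$.

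Apply Lemma \ref{lem:pingpong} with $V=C$, $\Omega=\Omega_C$ and trivial associated subgroups. It shows that $W=C*\langle a_1\rangle*\dots*\langle a_k\rangle$, and that no nontrivial element of $W$ fixes a point of the nonempty open set $\Omega_C\setminus CP$. Therefore $W$ has infinite index, and
\begin{equation}\label{eq:limit}
\Lambda_W\cap\Omega_C\subset CP\subset CU .
\end{equation}
By cocompactness, $\Omega_C\setminus CU=CK$ for a compact set $K$, and $K\subset\Omega_W$ by \eqref{eq:limit}. It now suffices to find $\tau\in\A$ centralizing $W$ with the following property.
\begin{enumerate}
\item[($*$)] The set $\Omega_W$ is covered by open sets, on each of which $\tau^N$ converges uniformly, as $N\to\infty$, to a point of $\Lambda_W\cap\Omega_C$.
\end{enumerate}
Indeed, finitely many of these sets cover $K$, and the limit points lie in the open set $CU$. So $\tau^NK\subset CU$ for large $N$. Then $\theta=\tau^N$ satisfies $\theta(CK)=C\theta(K)\subset CU$.

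\subsection{The free case}\label{ssec:free}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Choose a nonempty open set $O\subset\Omega_C$ disjoint from its translates under $C\setminus\{1\}$. Choose $O'\subset\Omega_D$ likewise for $D$. By (S1), some $x\in\Gamma$ maps $\bd\setminus O'$ into $O$. Put $D'=xDx^{-1}$. For $1\ne d\in D$,
\[
xdx^{-1}(\bd\setminus O)\subset xdO'\subset x(\bd\setminus O')\subset O,
\]
while nontrivial elements of $C$ map $O$ into $\bd\setminus O$. By the usual ping-pong lemma, $\langle C,D'\rangle=C*D'$. By (S3), there is a finite-index subgroup $H=C*D'*F'$.

Define $\beta\in\Aut(H)$ to be $c\mapsto x\alpha(c)x^{-1}$ on $C$, an isomorphism $D'\to C$ on $D'$, and the identity on $F'$. Since $C\ne1$, the isomorphism $D'\to C$ can be chosen so that $\beta\in\Aut^+(H)$. Take $\phi=x^{-1}\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
Write $a=a_1$. By (S3), there is a finite-index subgroup $H=W*F'=C*\langle a\rangle*F'$. Let $\tau\in\Aut^+(H)$ be the identity on $W$ and conjugation by $a$ on $F'$.

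Take a basis of $H$ consisting of a basis of $C$, the element $a$, and a basis of $F'$. View $\bd=\partial H$ as the space of infinite reduced words. Then $\Omega_W$ is the union of the open sets $[wf]$ of words beginning with $wf$, where $w\in W$ and $f$ is a letter of $F'$. For a word in free product normal form, with $w_l\in W$ and $f_l\in F'$, we have
\[
\tau^N(wf_1w_1f_2\cdots)=(wa^N)f_1(a^{-N}w_1a^N)f_2\cdots .
\]
No syllable between two of the $f_l$ becomes trivial. Thus every word in $\tau^N[wf]$ begins with the reduced form of $wa^N$. So $\tau^N$ converges uniformly on $[wf]$ to $wa^\infty$. This point lies in $\Lambda_W$. It is not in $\Lambda_C$, because it involves the letter $a$. This proves ($*$).
\end{proof}

\subsection{The closed case}\label{ssec:closed}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Put $X_C=\HH/C$ and $X_D=\HH/D$. Let $h:X_C\to X_D$ be induced by the homeomorphism $\tilde h$ from the definition of admissibility. Choose a compact subsurface $Y_C\subset X_C$ whose complement is a union of annular neighborhoods of the ends, and let $Y_D=h(Y_C)$. We first embed $Y_C$ and $Y_D$ disjointly in one finite cover of $\Sigma$, with connected complement.

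Let $E_1,\dots,E_q$ be the annuli forming the complement of $Y_C\sqcup Y_D$ in $X_C\sqcup X_D$. Every end is a funnel. So there are pairwise disjoint embedded closed half-planes $\Pi_j\subset E_j$ and $\Pi_j'\subset E_{j+1}$, for $1\le j<q$. Fix lifts $\tilde\Pi_j$ and $\tilde\Pi'_j$ to $\HH$. By (S1), some $\gamma_j\in\Gamma$ maps $\HH\setminus\operatorname{int}\tilde\Pi_j$ into $\tilde\Pi'_j$. Shrink $\Pi'_j$ so that this map is onto.

Remove the interiors of all these half-planes, and glue $\partial\Pi_j$ to $\partial\Pi'_j$ by $\gamma_j$. The result is a connected complete hyperbolic surface $X$ with finitely generated fundamental group. The projections of $X_C$ and $X_D$ combine to a local isometry $X\to\Sigma$, which by completeness is a covering. The annuli have been joined in a chain, so $X\setminus(Y_C\cup Y_D)$ is connected.

Apply (S4) to a compact set containing $Y_C\cup Y_D$, outer collars of all its boundary curves, and arcs in its complement joining these collars. We get a finite cover $S=\HH/H$ in which $Y_C$ and $Y_D$ embed disjointly. Their complement is connected, since each of its components contains one of the collars.

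Every orientation-preserving self-homeomorphism of the boundary of a compact connected oriented surface extends over that surface. Hence there is an orientation-preserving homeomorphism $g$ of $S$ equal to $h$ on $Y_C$ and to $h^{-1}$ on $Y_D$.

Let $\tilde Y_C,\tilde Y_D\subset\HH$ be the preimages of $Y_C\subset X_C$ and $Y_D\subset X_D$. They are connected and simply connected. The embeddings of $Y_C$ and $Y_D$ in $S$ commute with the projections to $\Sigma$. So they lift to the restrictions to $\tilde Y_C$ and $\tilde Y_D$ of elements $x,y\in\Gamma$, and $xCx^{-1},yDy^{-1}\le H$. Some lift of $g$ agrees with $y\tilde hx^{-1}$ on $x\tilde Y_C$. The automorphism $\beta\in\Aut^+(H)$ induced by this lift sends $xcx^{-1}$ to $y\alpha(c)y^{-1}$ for $c\in C$. Take $\phi=y^{-1}\beta x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
The group $W$ is nonabelian, so the convex core $Y$ of $\HH/W$ is a compact surface with geodesic boundary. By (S4), a neighborhood of $Y$ embeds in a finite cover $S=\HH/H$ with $W\le H$. Let $T$ be the product of the Dehn twists about the components of $\partial Y$, supported in thin collars outside $Y$. Let $\tilde T$ be the lift of $T$ that is the identity on the convex hull $\tilde Y$ of $\Lambda_W$. It induces some $\tau\in\Aut^+(H)$ centralizing $W$.

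Let $J$ be a component of $\Omega_W$, and let $\ell\subset\partial\tilde Y$ be the geodesic joining its endpoints. Let $R$ be the component of the preimage of $S\setminus Y$ adjacent to $\ell$. Off the lifted collars, $\tilde T$ agrees on $R$ with a generator $\gamma\in W$ of the stabilizer of $\ell$ in $H$. Therefore
\[
\tau^Ng\tau^{-N}=\gamma^Ng\gamma^{-N}
\]
for all $N\in\Z$ and all $g$ in the stabilizer of $R$ in $H$.

This stabilizer is the fundamental group of a compact surface with geodesic boundary, so it contains some $g$ not commuting with $\gamma$. The attracting fixed point $z$ of $g$ lies in $J$, and $\tau^Nz=\gamma^Nz$ for all $N\in\Z$. These points run from one end of $J$ to the other. Since $\tau$ preserves $J$ and its order, $\tau^N$ converges uniformly on compact subsets of $J$ to an endpoint of $J$.

It remains to see that this endpoint, which lies in $\Lambda_W$, is in $\Omega_C$. The component $J'$ of $\Omega_C$ containing $J$ contains a $C$-translate of some $P_j^+$, and hence a point of $\Lambda_W$. By (S2), the orbit of this point under the stabilizer of $J'$ in $C$ accumulates at both ends of $J'$. As $J$ misses $\Lambda_W$, both endpoints of $J$ lie in $J'$. This proves ($*$).
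\end{proof}

\subsection{Conclusion}\label{ssec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:hnn}]
Let $\phi_i\in\A$ extend $\alpha_i$, as in Lemma \ref{lem:extend}. Then $\phi_i(\Omega_{C_i})=\Omega_{D_i}$. The set $\Omega=\Omega_V$ is open and dense in each $\Omega_{C_i}$ and each $\Omega_{D_i}$.

Choose a point $z_0\in\Omega$ and finite sets $E_i^-,E_i^+\subset\Omega$, full for $C_i$ and $D_i$ respectively. We require that all the chosen points lie in distinct $V$-orbits, and that $\phi_i(E_i^-)\cap D_iE_i^+=\emptyset$. To arrange this, pick the points one at a time. Each must lie in a given nonempty open set, which is uncountable, and must avoid a countable set.

By proper discontinuity there are open neighborhoods $U_i^\pm\subset\Omega$ of $E_i^\pm$ such that the translates $vU_i^\pm$ are pairwise disjoint and miss $z_0$, and such that $\phi_i(U_i^-)\cap D_iU_i^+=\emptyset$. Put $Z_i^-=C_iU_i^-$ and $Z_i^+=D_iU_i^+$. Then
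\[
\phi_i(Z_i^-)=D_i\phi_i(U_i^-)\subset\Omega_{D_i}\setminus Z_i^+ .
\]

Let $\theta_i^-$ and $\theta_i^+$ be given by Lemma \ref{lem:compress} for $(C_i,U_i^-)$ and $(D_i,U_i^+)$. Set $\psi_i=\theta_i^+\phi_i\theta_i^-\in\A$. Then $\psi_ic\psi_i^{-1}=\alpha_i(c)$ for $c\in C_i$, and
\[
\psi_i(\Omega_{C_i}\setminus Z_i^-)\subset\theta_i^+\phi_i(Z_i^-)\subset\theta_i^+(\Omega_{D_i}\setminus Z_i^+)\subset Z_i^+ .
\]
Since $\psi_i$ maps $\Omega_{C_i}$ bijectively onto $\Omega_{D_i}$, taking complements gives $\psi_i^{-1}(\Omega_{D_i}\setminus Z_i^+)\subset Z_i^-$. By Lemma \ref{lem:pingpong}, the homomorphism $V^*\to\A$ with $t_i\mapsto\psi_i$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be the free product of the vertex groups. It is free of finite rank, so we may realize it as an infinite-index subgroup of $\Gamma$. The group $G$ is a subgroup of the HNN extension $V^*$ having one stable letter for each edge \cite[I.5.1]{Serre}.

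In the free case all the edge isomorphisms are admissible. In the closed case, every isomorphism between infinite cyclic subgroups is admissible. Indeed, both quotients of $\HH$ are open annuli, and an annulus has an orientation-preserving homeomorphism reversing its core curve. The isomorphism between trivial groups is also admissible. So $V^*$ embeds in $\A$ by Theorem \ref{thm:hnn}. It is finitely generated, and Theorem \ref{thm:simple} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}

Let $H\le\Gamma$ have finite index. In the closed case, $\Aut^+(H)$ is the mapping class group of $\HH/H$ with one marked point. Call an element of $H$ \emph{basic} if it belongs to a free basis (free case), or is represented by a nonseparating simple loop (closed case). By a \emph{twist} we mean a Nielsen transvection (free case), or a Dehn twist about a nonseparating curve (closed case). We use the following; see \cite{Ger} for free groups and \cite{FM,Kor} for surfaces.

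\begin{enumerate}
\item[(A1)] The group $\Aut^+(H)$ is finitely generated, is normally generated by any twist, and acts transitively on basic elements.
\item[(A2)] The determinant-one automorphism group of a free group of rank at least $3$ is perfect. So is the mapping class group, relative to the boundary, of a compact oriented surface of genus at least $3$ with one boundary component.
\end{enumerate}

\begin{lemma}\label{lem:absorb}
There is an index-two subgroup $H'\le H$ such that no proper normal subgroup of $G_H=\langle\Aut^+(H),\Aut^+(H')\rangle$ contains a finite-index subgroup of $H$.
\end{lemma}

\begin{proof}
In the free case, take a basis $b,x,y,\dots$ of $H$. Let $Q=\langle b\rangle$, let $R$ be generated by the other basis elements, and let $P$ be the determinant-one automorphism group of $R$. In the closed case, take standard generators $a,b,x,y,\dots$ with relator $[a,b][x,y]\cdots$, where $[x,y]=xyx^{-1}y^{-1}$. Let $Q=\langle a,b\rangle$, and let $R$ be generated by the other generators. These are the groups of a one-holed torus and of its complement $S_0$, based on their common boundary. Let $P$ be the mapping class group of $S_0$ relative to its boundary.

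In both cases $P$ acts on $R$, and $P$ is perfect by (A2). It contains a twist $\sigma$ that sends $x$ to $xy$ and fixes the other generators.

Let $H'$ be the kernel of the map $H\to\Z/2$ that is nonzero on $b$ and zero on the other generators. It is generated by $Q\cap H'$, $R$ and $bRb^{-1}$. In the free case it is their free product. In the closed case, the double cover consists of a connected double cover of the one-holed torus and two copies of $S_0$.

So each $\pi\in P$ defines $\pi'\in\Aut^+(H')$, acting as $\pi$ on $R$ and trivially on $Q\cap H'$ and $bRb^{-1}$. Put $\pi''=b\pi'b^{-1}$. It is trivial on $Q\cap H'$ and on $R$, and sends $brb^{-1}$ to $b\pi(r)b^{-1}$. Thus the images $P'$ and $P''$ of $P$ commute. Also $\pi'\pi''$ is the element of $\Aut^+(H)$ acting as $\pi$ on $R$ and trivially on $Q$.

Let $N\lhd G_H$ contain a finite-index subgroup of $H$. The elements $b$ and $x$ are basic in $H$, and $x$ and $b^2$ are basic in $H'$. By (A1), $b$ and $b^2$ are conjugate in $G_H$. So the order $k$ of $b$ modulo $N$, which is finite, is odd. Then $b^{k+1}\in Q\cap H'$, and
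\[
u=(bxb^{-1})^{-1}\,b^{k+1}xb^{-(k+1)}\in N\cap H' .
\]
Conjugating by $\sigma'$ gives
\[
\sigma'u\sigma'^{-1}=(bxb^{-1})^{-1}\,b^{k+1}xy\,b^{-(k+1)}=u\cdot b^{k+1}yb^{-(k+1)} .
\]
Hence $y\in N$. Since $y$ and $b$ are both basic in $H$, also $b\in N$.

It follows that $\pi'\equiv\pi''$ modulo $N$ for every $\pi\in P$. Since $P'$ and $P''$ commute, their common image in $G_H/N$ is abelian. It is also perfect, and so it is trivial. Thus $N$ contains the twist $\sigma'$ of $H'$ and the twist $\sigma'\sigma''$ of $H$. By (A1), $N=G_H$.
\end{proof}

Next we place an arithmetic group in $\Comm(\Gamma)$. Let $\mathcal O$ be $M_2(\Z)$ in the free case. In the closed case, let it be a maximal order in the rational quaternion algebra of discriminant $6$. With the superscript $1$ denoting elements of norm one, consider the subgroups
\[
\Delta=\mathcal O^1/\{\pm1\}\ \le\ L=\mathcal O[1/5]^1/\{\pm1\}
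\]
of $\PSL_2(\R)$. The group $\Delta$ is a lattice, and it is cocompact exactly in the closed case. So we may identify a finite-index subgroup of $\Delta$ with a finite-index subgroup $\Gamma_0$ of $\Gamma$. The group $L$ commensurates $\Delta$, and lattices in $\PSL_2(\R)$ have trivial centralizer. Hence conjugation embeds $L$ in $\Comm(\Gamma)$, extending the inclusion of $\Gamma_0$.

The group $L$ is a finitely generated irreducible $S$-arithmetic lattice in the product $\PSL_2(\R)\times\PSL_2(\Q_5)$. By Margulis' normal subgroup theorem \cite[Chapter VIII]{Mar}, every nontrivial normal subgroup of a finite-index subgroup of $L$ has finite index. In particular, the normal closure $L_1$ of $\Gamma_0$ in $L$ has finite index, and so is finitely generated. Thus $L_1$ is generated by finitely many conjugates $\lambda_j\Gamma_0\lambda_j^{-1}$ with $\lambda_j\in L$.

A finitely generated subgroup of $\A$ lies in $\langle\Aut^+(H_1),\dots,\Aut^+(H_s)\rangle$ for some finite-index subgroups $H_i$, and we may take $H_1=\Gamma$. Let
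\[
M=\big\langle\,G_{H_i},\ \lambda_jG_{\Gamma_0}\lambda_j^{-1} : \text{all } i,j\,\big\rangle .
\]
This group is finitely generated by (A1). It contains the given subgroup, as well as $\Gamma$ and $L_1$. We claim that $M$ is simple.

Let $N\lhd M$ contain some $\phi\ne1$, represented by $f:H\to f(H)$. Choose $h\in H$ with $f(h)\ne h$. Then
\[
1\ne f(h)h^{-1}=\phi\cdot h\phi^{-1}h^{-1}\in N\cap\Gamma .
\]
As $\Gamma$ is torsion-free, a nontrivial power of this element lies in $\Gamma_0\le L_1$. So $N\cap L_1$ has finite index in $L_1$, and $N$ contains a finite-index subgroup of $\Gamma_0$. Each $H_i$ and each $\lambda_j\Gamma_0\lambda_j^{-1}$ is commensurable with $\Gamma_0$, and so meets $N$ in a finite-index subgroup. By Lemma \ref{lem:absorb}, $N$ contains every $G_{H_i}$ and every $\lambda_jG_{\Gamma_0}\lambda_j^{-1}$. Hence $N=M$. \qed

\section{Proof of Proposition \ref{prop:two}}\label{sec:two}

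List the elements of $\{\pm1\}^4$ as $\epsilon^1,\dots,\epsilon^{16}$, and put $(p_i,q_i,p_i',q_i')=i\epsilon^i$. Let $G$ have generators $a,b,x,y,r,s$ and relations
\begin{gather*}
rar^{-1}=b,\quad rbr^{-1}=a^{-1},\quad sxs^{-1}=y,\quad sys^{-1}=x^{-1},\\
a^{4p_i}b^{4q_i}=(x^{4p_i'}y^{4q_i'})^{-1}\qquad(1\le i\le16).
\end{gather*}
The $p_i$ are distinct and nonzero, and so are the $q_i$. So no syllable vanishes when one multiplies out a reduced word in the elements $a^{4p_i}b^{4q_i}$ of the free group on $a,b$. These elements therefore freely generate a subgroup, and the same holds for the elements $x^{4p_i'}y^{4q_i'}$.

Thus $G$ is the fundamental group of a graph of groups with free vertex groups $\langle a,b\rangle$ and $\langle x,y\rangle$, a loop at each vertex, and one edge joining them. It is torsion-free, and it embeds in $\Comm(F_2)$ by Theorem \ref{thm:main}(b). Since $\Comm(\Gamma_2)$ acts faithfully on the circle, it remains to rule out $G\le\Homeo(S^1)$.

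Suppose $G\le\Homeo(S^1)$. Squares preserve orientation, and $r^2$ conjugates $a$ and $b$ to their inverses. So the rotation number of $a^2$ equals its own negative, and $a^4$ has a fixed point. The same is true of $b^4$, $x^4$ and $y^4$. Let $A,B,X,Y$ be the unique lifts to $\R$ of these four maps that have fixed points.

A lift of $r^2$ conjugates $A$ to $A^{-1}$ and $B$ to $B^{-1}$. So $A^pB^q$ is conjugate to $(B^qA^p)^{-1}$, and its translation number is zero. Likewise $X^pY^q$ has translation number zero. Two lifts of one map with equal translation numbers coincide. Therefore
\[
A^{p_i}B^{q_i}X^{p_i'}Y^{q_i'}=1\qquad(1\le i\le16).
\]
Since $a^4\ne1$, some $z\in\R$ is moved by $A$. Choose $i$ so that the signs $\epsilon^i$ make each of the four factors send $z$ to a point that is at least $z$. All the factors are increasing, and the first moves $z$. So their product sends $z$ to a strictly larger point, a contradiction. \qed

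\section{A last proof, and questions}\label{sec:tits}

\subsection{Proof of Theorem \ref{thm:tits}}
Let $F$ be free of rank $4$, and let $a$ belong to a fixed basis of $F$. We work in $\Comm(\Gamma)\cong\Comm(F_2)$, where $\Gamma=F*\langle p_1,\dots,p_5\rangle$ is free of rank $9$. Write $\Gamma=K\rtimes F$, where $K$ is free on the elements $p_{g,i}=gp_ig^{-1}$ with $g\in F$.

Let $\mathcal F$ be the group of functions $f:F\to\Alt(5)$ that are constant on the cosets $Hg$ of some finite-index subgroup $H\le F$. It is locally finite, since finitely many such functions share one $H$. Each $f$ defines an automorphism of $K\rtimes H$ that fixes $H$ pointwise and sends $p_{g,i}$ to $p_{g,f(g)i}$. This embeds $\mathcal F$ in $\Comm(\Gamma)$.

By Lemma \ref{lem:extend} there is an isomorphism $\phi:H_1\to H_2$ between finite-index subgroups of $F$ with $a\in H_1$ and $\phi(a)=a^2$. The two subgroups have equal rank, hence equal index. Matching coset representatives gives a bijection $T:F\to F$ with $T(1)=1$ and $T(hg)=\phi(h)T(g)$ for $h\in H_1$. Let $t$ be the class of the isomorphism $K\rtimes H_1\to K\rtimes H_2$ that equals $\phi$ on $H_1$ and sends $p_{g,i}$ to $p_{T(g),i}$. Then $tft^{-1}=f\circ T^{-1}\in\mathcal F$ for every $f\in\mathcal F$, and similarly $t^{-1}ft=f\circ T\in\mathcal F$.

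Let $E\subset F$ be the set of elements with odd exponent sum in $a$. For $s\in\Alt(5)$ and $j\in\Z$, let $f_{s,j}\in\mathcal F$ equal $s$ on $T^j(E)$ and $1$ elsewhere. The finitely generated group
\[
G=\langle\,t,\ f_{s,0}\ (s\in\Alt(5))\,\rangle
\]
contains $B=\langle f_{s,j} : s\in\Alt(5),\ j\in\Z\rangle$ as a locally finite normal subgroup with cyclic quotient. So $G$ is amenable.

We have $T(a^k)=a^{2k}$ for all $k$. Hence, for $0\le j<l$, the set $T^j(E)$ contains $a^{2^j}$ but not $a^{2^l}$. The sets $T^j(E)$ with $j\ge0$ are therefore distinct, and $B$ is infinite. Evaluation at any $g\in F$ maps $B$ onto either $\Alt(5)$ or the trivial group. So every solvable normal subgroup of $B$ evaluates trivially everywhere, and is trivial. Thus $B$ is not virtually solvable, and neither is $G$. \qed

\subsection{Questions}
The following remain open to us.
\begin{enumerate}
\item Do finitely generated subgroups of $\Comm(\Gamma_2)$ satisfy the Tits alternative?
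\item Does Theorem \ref{thm:main}(b) hold for virtually free vertex groups?
\item Is any of the simple groups $M$ of \S\ref{sec:simple} finitely presented?
\end{enumerate}

\end{document}
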